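\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\newcommand{\N}{\mathbb{N}}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{A short proof of the multiplicative irreducibility of perturbed shifted powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P70, 11B30, 11D45}
\keywords{multiplicative decomposition, shifted powers, gap principle}

\begin{document}

\begin{abstract}
Hajdu and S\'ark\"ozy conjectured that for $k\geq 2$, a set differing from $\{x^k+1: x\in\N\}$ in $o(X^{1/k})$ elements up to $X$ is never a nontrivial product set. This was proved, with an arbitrary nonzero shift in place of $1$, by Yip for $k\geq 3$ and by Hu and Yip for $k=2$. We give a short, self-contained proof for all $k\geq 2$ and all nonzero shifts. It needs only the spacing of consecutive $k$-th powers and one double count.
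\end{abstract}

\maketitle

\section{Introduction}

Write $\N=\{1,2,3,\ldots\}$. We call a subset of $\N$ \emph{multiplicatively irreducible} if it is not of the form $AB=\{ab: a\in A,\ b\in B\}$ for any $A,B\subset\N$ with $|A|,|B|\geq 2$. Replacing products by sums gives the notion of an \emph{additively irreducible} set. Background on both notions can be found in Elsholtz's survey \cite{E09}.

Erd\H{o}s conjectured that the squares stay additively irreducible after $o(X^{1/2})$ insertions and deletions up to $X$. S\'ark\"ozy and Szemer\'edi \cite{SS65} proved this for a slightly smaller number of changes, and Hu and Yip \cite{HY} have now proved it in full. This note concerns the multiplicative counterpart posed in \cite{HS20}.

\begin{conj}[Hajdu and S\'ark\"ozy]\label{conj:HS}
For $k\geq 2$, every subset of $\N$ that differs from $\{x^k+1:x\in\N\}$ in $o(X^{1/k})$ elements up to $X$ is multiplicatively irreducible.
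\end{conj}

Hajdu and S\'ark\"ozy \cite[Theorem 2.1]{HS20} obtained the conclusion when the number of changes is smaller by a factor $\exp((\log 2+\epsilon)\log X/\log\log X)$. Yip \cite{Y25} proved Conjecture~\ref{conj:HS} for $k\geq 3$ and every nonzero shift. His argument cuts each factor set into three ranges and applies the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54} to several pairs of ranges. One of its inputs, \cite[Proposition 4.1]{Y25b}, depends on bounds for the number of solutions of Thue inequalities. Hu and Yip \cite[Theorem 1.3]{HY} settled the case $k=2$ as part of a much more general theory. As outlined in \cite[Section 1]{HY}, they use rational approximation to bound how often a given quotient of shifted powers occurs in a dyadic range, and then apply a general criterion for irreducibility based on the K\H{o}v\'ari--S\'os--Tur\'an theorem.

Our purpose is to give a simpler proof of the following theorem. The case $k\geq 3$ is the main theorem of \cite{Y25}, and the case $k=2$, due to Hu and Yip, requires no extra work.

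\begin{thm}\label{thm:main}
Let $k\geq 2$ and $n\neq 0$ be integers, and put $M=\{x^k+n:x\in\N\}\cap\N$. If $R\subset\N$ satisfies $|(R\triangle M)\cap[1,X]|=o(X^{1/k})$ as $X\to\infty$, then $R$ is multiplicatively irreducible.
\end{thm}

The simplification comes from restricting the size of the \emph{product} $ab$, rather than the sizes of its factors. Join $a$ to $b$ when $ab$ is an element of $M$ lying in the interval $(X/\lambda,X]$, where $\lambda=1+1/|n|$. This bipartite graph has no $4$-cycle at all, however unbalanced the factors are. Its edges can therefore be counted in one line, with no division of the factor sets into ranges and no Diophantine approximation.

The individual tools are not new. Lemma~\ref{lem:gap} is a variant of the gap principle of Gyarmati \cite{G01}. Its proof compares the same two $k$-th powers as \cite[Lemma 3.6]{Y25b}, but keeps their difference in factored form. Graphs were brought to this problem in \cite{HS20}, and local bounds on common neighbors are central to both \cite{Y25} and \cite{HY}. The argument for Claim~\ref{claim:sparse} is the closing step of Yip's proof in \cite{Y25}, and a logarithmic bound as in Corollary~\ref{cor:log} also appears in \cite{HY}. Counting pairs of neighbors in a graph of factorizations without $4$-cycles goes back to Erd\H{o}s \cite{E38}; it is the simplest case of the argument in \cite{KST54}. The proof below uses no result from these papers.

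\section{Forbidden rectangles}

From now on, $k$, $n$ and $M$ are as in Theorem~\ref{thm:main}. The following lemma contains all the arithmetic that we need.

\begin{lem}\label{lem:gap}
If $a<a'$ and $b<b'$ are positive integers with $ab,\,ab',\,a'b,\,a'b'\in M$, then
\[
\Big(\frac{a'}{a}-1\Big)\Big(\frac{b'}{b}-1\Big)>\frac{1}{n^2}.
\]
\end{lem}

\begin{proof}
Put $t=ab-n$. Then $t\geq 1$, and so $ab\leq t+|n|\leq 2|n|t$. The numbers
\[
P=(ab-n)(a'b'-n)\qquad\text{and}\qquad Q=(ab'-n)(a'b-n)
\]
are $k$-th powers larger than $t^2$, and $Q-P=n(a'-a)(b'-b)\neq 0$. If $z^k$ is the smaller of the two, where $z\in\N$, then
\[
|n|(a'-a)(b'-b)\geq (z+1)^k-z^k\geq kz^{k-1}\geq 2z^{k/2}>2t\geq \frac{ab}{|n|}.
\]
Now divide by $|n|ab$.
\end{proof}

We use the lemma twice: once for a fixed pair $a<a'$, and once for products in a short interval.

\begin{cor}\label{cor:log}
For fixed positive integers $a<a'$, there are $O(\log X)$ positive integers $b\leq X$ with $ab,\,a'b\in M$.
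\end{cor}

\begin{proof}
By Lemma~\ref{lem:gap}, any two such integers $b<b'$ satisfy $b'/b>1+a/(n^2(a'-a))$, which is a constant greater than $1$.
\end{proof}

\begin{cor}\label{cor:unique}
Let $X>0$ and $I=(X/\lambda,X]$, where $\lambda=1+1/|n|$. For any positive integers $a<a'$, at most one $b\in\N$ satisfies $ab,\,a'b\in M\cap I$.
\end{cor}

\begin{proof}
If $b<b'$ both did, then $a'/a=(a'b)/(ab)$ and $b'/b=(ab')/(ab)$ would be quotients of elements of $I$, hence less than $1+1/|n|$. This contradicts Lemma~\ref{lem:gap}.
\end{proof}

\section{Proof of the main theorem}

For $E\subset\N$, let $E(X)$ be the number of elements of $E$ not exceeding $X$. In particular, $M(X)=X^{1/k}+O(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $R=AB$ with $|A|,|B|\geq 2$, and put $C=A\cup B$.

\begin{claim}\label{claim:sparse}
We have $C(X)=o(X^{1/k})$.
\end{claim}

\begin{poc}
Fix $a<a'$ in $A$. For each $b\in B$ with $b\leq X$, either $ab$ and $a'b$ both lie in $M$, or one of them is an element of $R\setminus M$ not exceeding $a'X$. By Corollary~\ref{cor:log},
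\[
B(X)\leq O(\log X)+2\,(R\setminus M)(a'X)=o(X^{1/k}).
\]
By symmetry, $A(X)=o(X^{1/k})$ as well.
\end{poc}

Let $I=(X/\lambda,X]$ be as in Corollary~\ref{cor:unique}. Every element of $R\cap I$ is a product $uv$ with $u,v\in C$ and $u\leq v$, so that $u\leq\sqrt X$ and $v\leq X$. For $v\in C\cap[1,X]$, set
\[
N_v=\{u\in C\cap[1,\sqrt X]: uv\in M\cap I\}.
\]
By Corollary~\ref{cor:unique}, each two-element subset of $C\cap[1,\sqrt X]$ is contained in at most one $N_v$. Since $d\leq 1+\binom d2$ for every integer $d\geq 0$, it follows that
\[
|R\cap M\cap I|\leq\sum_v|N_v|\leq C(X)+\sum_v\binom{|N_v|}{2}\leq C(X)+\binom{C(\sqrt X)}{2}.
\]
The right-hand side is $o(X^{1/k})$ by Claim~\ref{claim:sparse}. On the other hand,
\[
|R\cap M\cap I|\geq M(X)-M(X/\lambda)-(M\setminus R)(X)=\big(1-\lambda^{-1/k}+o(1)\big)X^{1/k}.
\]
As $\lambda>1$ is fixed, these two bounds are incompatible for large $X$.
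\end{proof}

\end{document}
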